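# Uniqueness of the Symplectic Structure for Self-dual Fields in (4k+2) Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the equations of motion of an interacting self-dual field in $(4k+2)\ge 6$ dimensions, together with microcausality, fix its Poisson bracket up to a constant. No symmetry of the bracket is assumed, and it may depend nonlocally on the field. The equations must have a weak-field expansion and obey a propagation condition, which always holds for weak fields and holds at all field strengths for the M5-brane. For the free field, uniqueness follows once Poincaré transformations are Hamiltonian. Nonlinear electrodynamics in four dimensions is also treated.

## 1. Introduction

The self-dual forms of type IIB supergravity and of the M5-brane are specified more easily by field equations than by an action. Giannakis and Nair [1] therefore proposed to obtain the canonical structure from the equations, by requiring Poincaré transformations to be Hamiltonian. For the free field they recovered the brackets of Floreanini and Jackiw [2] and of Henneaux and Teitelboim [3]. Their ansatz is independent of the field. Within it they argued for uniqueness in two dimensions, and in higher dimensions they exhibited one solution. The same bracket has since been used for general nonlinear self-duality equations [4]. Here we ask whether any other is possible, which is Wigner's question [5] for these fields.

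Maxwell theory shows what has to be excluded. Its equations and its usual bracket are both given by one operator,
$$
\partial_t(\mathbf D,\mathbf B)=K(\mathbf D,\mathbf B),\qquad K(f_1,f_2)=(\nabla\times f_2,\,-\nabla\times f_1). \tag{1}
$$
Bunster and Henneaux [6] single out this bracket by locality, rotation and duality invariance, and by appeal to a gauge-invariant Lagrangian. The equations themselves allow others. Every $(\nabla^2)^jK$ is conserved and vanishes at separated points, and a further Hamiltonian structure is given in [7]. Multiplets of free chiral bosons even admit field-dependent structures [8].

For nonlinear equations, the closest result we know is that of Zakharov and Konopelchenko [9]. They exclude regular recursion operators in more than one space dimension, using power series in the field and the momentum representation. The brackets considered below need not be translation invariant or given by power series.

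Let $n=4k+1$, let $V$ be the Euclidean space of $2k$-forms on $\mathbb R^n$, and let $K=*d$, which is skew-adjoint. The field strength is $H=*B+dt\wedge E$. A self-duality condition is a relation $E=E(B)$, and $dH=0$ gives
$$
\partial_tB=KE(B). \tag{2}
$$
We take $E$ real-analytic on an open set $U\subset V$, star-shaped about $0$, with $E(0)=0$ and $E'(0)=1$. The theory is free if $E(B)=B$. It is *Lorentz covariant* if infinitesimal Lorentz transformations are tangent to the manifold of allowed values of $H$. The phase space $\mathcal P$ consists of the fields $B=KC$ with values in $U$, where $C$ is a test form (smooth, of compact support).

Writing $B(f)=\int f\cdot B$, a bracket is
$$
\{B(f),B(g)\}=\int f\cdot\Pi_B\,g , \tag{3}
$$
where $\Pi_B$ is a skew linear map from test forms to tangent vectors of $\mathcal P$. We require $\Pi_Bg$ to be smooth in $x$ and in the parameters of any smooth family $(B,g)$. The directional derivatives $\delta_Y\Pi$ are then linear in $Y$ and obey the chain rule [10]. Otherwise the dependence on $B$ is arbitrary.

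The bracket is *Poisson* if it obeys the Jacobi identity. It is *causal* if (3) vanishes for $f,g$ of disjoint support. It is *conserved* if its Lie derivative along $X=KE(B)$ vanishes:
$$
\delta_X\Pi=KE'(B)\,\Pi-\Pi\,E'(B)^TK. \tag{4}
$$
A vector field $Y$ is *Hamiltonian* if it preserves $\Pi$ and each $Y(B)$ lies in the image of $\Pi_B$.

We write symbols with $\partial\to\xi$, so $K(\xi)=*(\xi\wedge\cdot)$, and we put $T_\xi=\ker i_\xi\subset V$. Waves on a constant background $b$ have the characteristic polynomial
$$
\Delta_b(p)=\det\big(\omega-K(\xi)E'(b)\big)\big|_{T_\xi},\qquad p=(\omega,\xi). \tag{5}
$$
It is homogeneous and monic in $\omega$, being the determinant on $V$ divided by a power of $\omega$. Our propagation condition is:

**(P)** For $b\in U$, no nonconstant factor of $\Delta_b$ is invariant under a translation $p\to p+z$ with $0\neq z\in\mathbb C^{n+1}$.

We shall see that (P) holds for every $E$ if $U$ is small enough, and on all of $V$ for the M5-brane. Our main results, for $k\geq1$, are as follows.

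**(I)** *Let $E$ be nonlinear and Lorentz covariant, and assume (P). If $E$ is a gradient, every conserved causal Poisson bracket is $\Pi=cK$ with $c$ constant. If $E$ is not a gradient, the only conserved causal bracket is zero.*

**(II)** *For the free field, every causal Poisson bracket for which the Poincaré transformations are Hamiltonian is $\Pi=cK$ with $c$ constant.*

Two consequences of causality are used throughout. First, by Peetre's theorem [11], a linear map from test sections to smooth sections that does not enlarge supports is a differential operator with smooth coefficients and locally finite order. This applies to $\Pi_B$. Applying it with the parameters of a family as extra coordinates shows that the order is locally bounded in the parameters too.

Second, take the Jacobi identity for $f,g,h$ with $f,g$ supported away from $h$. Two of its three terms vanish, and so
$$
\delta_{\Pi h}\Pi=0\quad\text{outside }\operatorname{supp}h. \tag{6}
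$$
In particular, if $\Pi=c(B)K$, then $c\,\delta_{Kh}c=0$ for all $h$, and $c$ is constant.

Section 2 treats the chiral boson. Sections 3 and 4 prove (II) and (I), and Section 5 turns to four dimensions. Theories without a weak-field expansion, such as ModMax, are not covered.

## 2. The chiral boson

For $k=0$ we have $B=\partial_xC$ and $K=\partial_x$, and a boost acts by $C(x)\to C(\lambda x)$. Consider a causal Poisson bracket preserved by translations and boosts. In this section only, we also assume that $\Pi_0\neq0$ and that (3), evaluated at $sB$, is real-analytic in $s$.

Each Taylor term $\Pi^{(j)}$, of degree $j$ in $B$, is separately invariant. Hence $\Pi^{(0)}=c\,\partial_x$ with $c\ne0$. Suppose that $\Pi^{(j)}$ is the first nonzero correction.

The lowest order of (6) says that $\Pi^{(j)}$ near $x$ is unaffected by changes of $C$ away from $x$. As a multilinear function of $C,\dots,C,g$, the number $(\Pi^{(j)}g)(x)$ is therefore a distribution supported at one point. It is thus a finite sum of products of derivatives. Translations make the coefficients constant, and boosts allow exactly one derivative:
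$$
\Pi^{(j)}g=\alpha\,C^j\partial_xg+\beta\,(\partial_xC^j)\,g . \tag{7}
$$
Skewness requires $\beta=\alpha/2$. Tangency to $\mathcal P$ requires a total derivative, so $\beta=\alpha$. Thus (7) vanishes, and the bracket of [2] remains unique when field dependence is allowed.

## 3. The free self-dual field

From now on $k\ge1$. The matrix $K(\xi)$ is symmetric. For complex $\xi\ne0$ its image is $T_\xi$ and its kernel consists of the forms $\xi\wedge a$. Since $K(\xi)K(v)a=i_\xi(v\wedge a)$,
$$
K(\xi)K(v)=\xi\cdot v\quad\text{on }T_\xi . \tag{8}
$$
For real null $p=(\omega,\xi)\ne0$, let $N_p$ be the eigenspace $K(\xi)=\omega$. The two signs of $\omega$ split $T_\xi$ into the self-dual and anti-self-dual $2k$-forms on $\xi^\perp$, each irreducible under $SO(4k)$. It follows that $\Delta_0$ is a power of the irreducible nondegenerate quadric $\omega^2-\xi^2$, so the free theory obeys (P).

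Tangency to $\mathcal P$ and skewness give $\operatorname{div}\circ\,\Pi=0$ and $\Pi\circ d=0$. We call operators with these two properties *transverse*.

*A transverse operator with constant coefficients, homogeneous of order one, is a multiple of $K$.* Indeed its coefficient $D_{i;I;J}$, with $I,J$ the two sets of form indices, is antisymmetric in $(i,I)$ and in $(i,J)$. It is therefore antisymmetric in all $4k+1$ indices.

We next study (4). We keep $E$ general here, assuming only (P), since the result is needed again in Section 4.

Given $B\in\mathcal P$, the equation $\partial_tC=E(KC)$ determines all time derivatives at $t=0$, locally in $x$. By Borel's lemma there is a smooth curve $B(t)$ with these derivatives, depending smoothly on any parameters in the data. Then $D=\Pi_{B(t)}$ obeys
$$
\partial_tD=KE'(B)\,D-D\,E'(B)^TK \tag{9}
$$
to all orders in $t$. By a *solution* of such an equation we mean a transverse differential operator of finite order on a connected open set, with coefficients that are smooth in $x$ and formal power series in $t$. No existence theorem for (2) is needed.

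**(A)** *A solution of (9) that vanishes on a nonempty open subset vanishes identically. In the free case, the solutions of order at most $m$ form a finite-dimensional space, and their coefficients are polynomials in $(t,x)$.*

The proof is the usual finite-type argument, with Douglis–Nirenberg weights [12]. The second assertion has well-known analogues for symmetry operators of free fields [13].

First freeze $E'=A=E'(b)$ and look for a complex solution $e^{\tau t+\zeta\cdot x}\hat D(\partial)\neq0$. It obeys
$$
\big(K(\xi+\zeta)A-\tau\big)\hat D(\xi)=\hat D(\xi)\,A^TK(\xi). \tag{10}
$$
By transversality $\hat D(\xi)$ maps $V/\ker K(\xi)$, the dual of $T_\xi$, into $T_{\xi+\zeta}$. For generic $\xi$ it is a nonzero intertwiner between these spaces, so the two operators in (10) share an eigenvalue on them.

With $z=(\tau,\zeta)$, the resultant in $\omega$ of $\Delta_b(p)$ and $\Delta_b(p+z)$ therefore vanishes identically. Hence $\chi(p)=\tilde\chi(p+z)$ for some nonconstant factors $\chi,\tilde\chi$ of $\Delta_b$. Both are homogeneous, so comparing terms of top degree gives $\chi=\tilde\chi$. Then (P) forces $z=0$.

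Now write $D=\sum_{|\alpha|\le m}D_\alpha\partial^\alpha$, and give the spacetime derivative $\partial^\gamma D_\alpha$ the weight $|\gamma|-|\alpha|$. Take the coefficient of $\partial^\beta$ in (9) or in either transversality condition. Its terms have weight at most $1-|\beta|$. Equality holds just for the terms in which $E'$ is not differentiated, and these make up the frozen system.

We have shown that the symbol of the frozen system is injective for all complex $z\ne0$. By the Nullstellensatz, the free graded $\mathbb C[z]$-module on the components of the $D_\alpha$, modulo the rows of that symbol, is finite-dimensional. So for some $w\geq1$, the derivatives of the frozen equations span all derivatives of weight $w$. This is a maximal-rank condition, and it persists for nearby $b$.

Near any point, the differentiated equations thus express the derivatives of weight $w$ through those of lower weight, with smooth coefficients. Let $J(x)$ be the finite list of derivatives of weight less than $w$, at $t=0$. It obeys a linear system
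$$
\partial_iJ=\Gamma_i(x)J. \tag{11}
$$
If $J$ vanishes at a point it vanishes nearby, and (9) then removes all time derivatives of $D$ there. The set where $D$ vanishes to infinite order is therefore open and closed, which proves the first assertion.

In the free case the value of $J$ at one point determines $D$, so the space of solutions is finite-dimensional. The commuting operators $\partial_\mu$ act on it. A joint eigenvector has the exponential form above, so all eigenvalues vanish. The $\partial_\mu$ are thus nilpotent and the coefficients are polynomials. This proves (A).

We can now prove (II). By (A), each $\Pi_B$ has polynomial coefficients. So does $\delta_{\Pi h}\Pi$, because along a line in $\mathcal P$ the operators lie locally in a fixed finite-dimensional space. By (6) this derivative vanishes on an open set, and hence everywhere. Thus $\delta_Y\Pi=0$ for every Hamiltonian $Y$.

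If $Y$ is a linear operator acting on $B$, invariance of $\Pi$ then reduces to $Y\Pi_B+\Pi_BY^*=0$. Space translations, time translations and boosts act at $t=0$ by $Y=\partial_j$, $K$ and $K\circ x^j$. The first shows that $\Pi_B$ has constant coefficients, with symbol $D(\xi)$ say. The other two give
$$
K(\xi)D=DK(\xi),\qquad \frac{\partial K(\xi)}{\partial\xi_j}\,D=\frac{\partial D}{\partial\xi_j}\,K(\xi). \tag{12}
$$
Contracting with $\xi_j$, the part of degree $m$ obeys $(m-1)D_m(\xi)K(\xi)=0$. Since $D_m(\xi)$ also annihilates $\ker K(\xi)$, only $m=1$ survives. Hence $\Pi_B=c(B)K$, and (6) makes $c$ constant.

Causality cannot be omitted from (II). Let $\mu(B)\ge0$ be the square of the total energy minus that of the total momentum. The map $B\to(1+\mu(B))B$ is a Poincaré-equivariant diffeomorphism of $\mathcal P$. It pulls $K$ back to a Poisson bracket for which all Poincaré transformations are Hamiltonian. That bracket differs from $(1+\mu)^{-2}K$ by an operator of finite rank, so it is not a constant multiple of $K$. The criterion of [1] alone therefore does not give uniqueness.

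## 4. The interacting self-dual field

We first verify (P) in the cases announced. Suppose it failed along a sequence $b_j\to0$. Normalize the offending factors and directions and pass to a convergent subsequence. The limit is a factor of $\Delta_0$ that is constant along a nonzero direction, which is impossible. So (P) holds near $b=0$.

It also holds wherever
$$
E'(b)=\Sigma+K(v),\qquad \Sigma=\Sigma^T>0,\quad v\in\mathbb R^n. \tag{13}
$$
By (8), a shift of $\omega$ by $v\cdot\xi$ removes $v$. For real $\xi\ne0$ the roots $\omega$ are then real and nonzero, being eigenvalues of the product of an invertible symmetric operator and a positive one on $T_\xi$.

A monic factor $\chi$ therefore has real coefficients. If it is constant along a complex direction, it is constant along a real one, $z=(\tau,\zeta)$. Since $\chi(z)=\chi(0)=0$, we have $\tau\ne0$. Take a real zero $p$ of $\chi$ with $\xi$ not parallel to $\zeta$. Then $p-(\omega/\tau)z$ is a nonzero real zero with vanishing frequency, a contradiction.

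For the M5-brane, $E=\nabla\mathcal H$ with [14]
$$
\mathcal H=\sqrt{1+B^2+P^2}-1,\qquad v\cdot P=\tfrac12B\cdot K(v)B . \tag{14}
$$
As in Born–Infeld theory [15], $\mathcal H$ has positive Hessian when $B$ and $P$ are treated as independent. The chain rule gives (13) with $v=\partial\mathcal H/\partial P$, for every $b$.

The proof of (I) runs as follows. Where $B$ vanishes, $\Pi_B$ solves the free equation. We place weak waves in that region and show that their scattering excludes every solution except $cK$. This step adapts the reasoning of Coleman and Mandula [16] and of [9]. Statement (A) then carries the conclusion into the region where the field is strong.

Write $E(B)=B+F(B)+\cdots$, with $F\ne0$ homogeneous of degree $q+1\geq2$, and define the vertex
$$
\Phi(a';a,a_1,\dots,a_q)=a'\cdot F^{(q+1)}(a,a_1,\dots,a_q). \tag{15}
$$
The self-dual and anti-self-dual forms are $a^\pm=*a\pm dt\wedge a$, and $a^+\wedge b^-=2(a\cdot b)\,dt\wedge\mathrm{vol}$. We let the Lorentz group act on $V$ through $a\mapsto a^+$.

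Near zero, the allowed values of $H$ are $a^+-\frac12F(a)^-+\cdots$. Covariance therefore makes $\Phi$ Lorentz invariant. It is then invariant under the connected group $SO(4k+2,\mathbb C)$, whose element $-1$ acts on $V$ as $-1$. So $q$ is even, and $q\ge2$.

For $e\in N_p$ we have $p\wedge e^+=0$, and self-duality gives $i_pe^+=0$. Let $p'$ be null and not parallel to $p$. Then $e^+=p\wedge a$, with $a$ a form on the orthogonal complement of $p$ and $p'$. Hence *a boost in the plane of $p$ and $p'$ acts on $N_p$, and likewise on $N_{p'}$, as a scalar.*

By a *configuration* we mean real nonzero null covectors $p,p',p_1,\dots,p_r$, real numbers $s_i$, and polarizations $e\in N_p$, $e'\in N_{p'}$, $e_i\in N_{p_i}$, such that
$$
p'-p=\kappa\equiv\sum_is_ip_i,\qquad p'\text{ is not parallel to }p. \tag{16}
$$
Some of the $s_i$ may vanish.

**(B)** *A nonzero multilinear form $\Psi(e';e,e_1,\dots,e_r)$ on $V$, with $r\ge2$, is nonzero on some configuration.*

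We first show that a bilinear form $\beta$ vanishing on every $N_p\times N_p$ is zero. Splitting $T_\xi$ into eigenspaces gives
$$
\beta(a,b)=-\beta\big(K(\xi)a,K(\xi)b\big),\qquad a,b\in T_\xi,\quad|\xi|=1. \tag{17}
$$
We prove by induction on $j=0,\dots,2k$ that
$$
\beta(u_1\wedge\dots\wedge u_j\wedge a,\ v_1\wedge\dots\wedge v_j\wedge a)=0 \tag{18}
$$
for all one-forms $u_i,v_i$ and all decomposable $a$ of degree $l=2k-j$.

By the case $j-1$, the left side is alternating in all $2j$ one-forms. (For $j=0$ no such input is needed.) We may thus take them orthonormal and orthogonal to the factors of $a$. Call their products $u$ and $v$. In their orthogonal complement, of dimension $2l+1$, choose an orthonormal basis in which $a$ is a monomial.

Let $\xi$ be a basis element not occurring in $a$, and let $a'$ be the monomial in the remaining $l$ elements. Up to one common sign,
$$
K(\xi)(u\wedge a)=v\wedge a',\qquad K(\xi)(v\wedge a)=(-1)^j\,u\wedge a'.
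$$
By the alternating property, exchanging $u$ and $v$ also costs $(-1)^j$. So (17) gives
$$
\beta(u\wedge a,v\wedge a)=-\beta(u\wedge a',v\wedge a') \tag{19}
$$
for any two disjoint monomials $a,a'$ of degree $l$. Label the basis modulo $2l+1$ so that $a$ is a block of consecutive elements, and shift this block by $l$ repeatedly. It returns after $2l+1$ steps, with an odd number of sign changes. This proves (18), and the case $j=2k$ gives $\beta=0$.

Applied to the square of a linear form, this shows that the $N_p$ span $V$. Hence $\Psi(\,\cdot\,;\,\cdot\,,e_1,\dots,e_r)\neq0$ for some $e_i\in N_{p_i}$, and this bilinear form is nonzero on some pair $e',e\in N_p$. By continuity we may take $p,p_1,p_2$ linearly independent. Their Minkowski products are then nonzero.

Put $s_i=0$ for $i>2$. Then $p'=p+\kappa$ is null if
$$
s_1\langle p,p_1\rangle+s_2\langle p,p_2\rangle+s_1s_2\langle p_1,p_2\rangle=0 . \tag{20}
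$$
This has arbitrarily small nonzero solutions, for which $p'$ is close to $p$ and not parallel to it. Moving $e'$ slightly into $N_{p'}$ keeps $\Psi$ nonzero, which proves (B).

We also need a solvability condition for the operator $\mathcal LD=\partial_tD-KD+DK$. Below, $\kappa x$ denotes the pairing of $\kappa$ with the spacetime point.

**(C)** *If $\mathcal LD=e^{\kappa x}Q(\partial)$ has a solution on a ball, with $\kappa\ne0$, then $e'\cdot Q(\xi)e=0$ whenever $p=(\omega,\xi)$ and $p'=p+\kappa=(\omega',\xi')$ are null, $e\in N_p$ and $e'\in N_{p'}$.*

Indeed each $(\partial_\nu-\kappa_\nu)D$, with the derivative acting on coefficients, solves the free equation and is polynomial by (A). Choose $\mu$ with $\kappa_\mu\ne0$. Applying a high power of $\partial_\mu/\kappa_\mu$ to $D$ leaves the source unchanged and gives a solution $e^{\kappa x}\hat D(\partial)$. Then
$$
Q(\xi)=\big(\omega'-K(\xi')\big)\hat D(\xi)-\hat D(\xi)\big(\omega-K(\xi)\big),
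$$
which vanishes between $e'$ and $e$.

Now let $\Pi$ be conserved and causal. Fix $B\in\mathcal P$ and a ball $W$ on which $B=0$. Let $b(t,x)$ be any finite sum of free waves $e_i\exp(s_ip_ix)$ with $e_i\in N_{p_i}$. By the Poincaré lemma and a cutoff of the potential, there is a tangent vector $B'$ equal to $b(0,x)$ on $W$.

For small $\epsilon$ we have $B+\epsilon B'\in\mathcal P$, and its time development on $W$ is $\epsilon b+O(\epsilon^2)$. Expand the corresponding solution of (9) in $\epsilon$. The zeroth term $D=\Pi_{B(t)}|_W$ solves the free equation and does not depend on $b$. The term $\tilde D$ of order $\epsilon^q$ obeys
$$
\mathcal L\tilde D=KMD-DM^TK,\qquad M=F'(b(t,x)). \tag{21}
$$

Let $\mathcal M$ be the linear span of these matrix functions $M$. By polarization it is closed under $\partial_\mu$. For each configuration with $r=q$ it also contains $e^{\kappa x}\hat M$, where $a'\cdot\hat Ma=\Phi(a';a,e_1,\dots,e_q)$.

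Let $\mathcal S$ be the space of free solutions $D$ for which (21) is solvable on $W$ for every $M\in\mathcal M$. It contains $\Pi_{B(t)}|_W$. Differentiating (21) shows that it is closed under $\partial_\mu$. We claim that it contains only multiples of $K$.

Suppose first that $D\in\mathcal S$ has constant coefficients. Then $D(\xi)$ commutes with $K(\xi)$, so $R(p)=D(\xi)/\omega$ and its transpose preserve $N_p$. Applying (C) to (21) gives, for every configuration,
$$
\Phi\big(e';R(p)e,e_1,\dots,e_q\big)=\Phi\big(e;R(p')^Te',e_1,\dots,e_q\big). \tag{22}
$$
Boost the whole configuration in the plane of $p$ and $p'$, and rescale all momenta by a common factor. This sends $p\to\lambda p$ and $p'\to\lambda'p'$, with $\lambda,\lambda'>0$ independent. The boost is a scalar on $N_p$ and on $N_{p'}$, and it leaves $\Phi$ invariant. So (22) for the new configuration reads
$$
\Phi\big(e';R(\lambda p)e,e_1,\dots,e_q\big)=\Phi\big(e;R(\lambda'p')^Te',e_1,\dots,e_q\big), \tag{23}
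$$
and the left side is independent of $\lambda$.

Let $Z_p$ be the space of $a\in N_p$ such that $\Phi(e';a,e_1,\dots,e_q)=0$ for all configurations with the given $p$. Since $R(\lambda p)=\sum_m\lambda^{m-1}D_m(\xi)/\omega$, we have shown that $D_m(\xi)N_p\subset Z_p$ for $m\ne1$.

The space $Z_p$ is invariant under $SO(4k)$, so it is $0$ or $N_p$. By (B) it is $0$ for some $p$. Lorentz transformations and reversal of all momenta then make it $0$ for every $p$. Thus for $m\neq1$, $D_m(\xi)$ vanishes on $T_\xi$, and by transversality on all of $V$. Hence $D=cK$.

If $\mathcal S$ had an element with nonconstant coefficients, differentiation would give one of degree exactly one in $(t,x)$. Its first derivatives are multiples of $K$, so
$$
D=K\circ(c_0t+\mathbf c\cdot x)+D', \tag{24}
$$
where $D'$ has constant coefficients. The condition $\operatorname{div}\circ D=0$ puts the image of the zeroth-order part of $D'$ in every $T_\xi$, so that part vanishes. The first-order part of $D\circ d=0$ is then $K(\mathbf c)\,d=0$, so $\mathbf c=0$. The first-order part of $\mathcal LD=0$ gives $c_0=0$. This contradiction proves the claim, and so
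$$
\Pi_{B(t)}=cK\quad\text{on }W. \tag{25}
$$

If $E$ is a gradient, $E'$ is symmetric and $K$ solves (9) on every background. Then $\Pi_{B(t)}-cK$ is a solution that vanishes on $W$. By (A) it vanishes on every ball containing $W$. So $\Pi_B=c(B)K$ everywhere, and the Jacobi identity (6) makes $c$ constant.

If $E$ is not a gradient, analyticity gives $E'-E'^T=G+\cdots$, with $G\ne0$ homogeneous of some degree $r\ge q$. Take disjoint balls $W,W'$ inside a ball $W''$ on which $B=0$. Choose $B'$ equal to $0$ on $W$ and to $b(0,x)$ on $W'$. By (25), the bracket along the time development of $B+\epsilon B'$ equals $c(\epsilon)K$ on $W$.

The difference $\Pi-c(\epsilon)K$ obeys (9) with the added source $c(\epsilon)K(E'-E'^T)K$. On $W''$ its Taylor coefficients of order less than $r$ vanish one after another, since each solves the free equation and is zero on $W$. At order $r$ we obtain
$$
\mathcal L\tilde D=c(0)\,K\,G(b)\,K\quad\text{on }W'. \tag{26}
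$$
Polarization and (C) give $c(0)\,e'\cdot G^{(r)}(e_1,\dots,e_r)e=0$ for every configuration. So $c(0)=0$ by (B), and $\Pi_B=0$ by (A). This completes the proof of (I).

Poincaré invariance of the bracket has come out as a conclusion. For $E=\nabla\mathcal H$ with $\mathcal H(0)=0$, a Killing vector $(w^0,\mathbf w)$ acts by $\delta B=K(w^0E+K(\mathbf w)B)$. For $c\neq0$ this is generated by
$$
\frac1c\int\Big(w^0\mathcal H+\tfrac12B\cdot K(\mathbf w)B\Big). \tag{27}
$$

Neither the Jacobi identity nor causality can be dropped from the gradient case of (I). Without the former, $K$ may be multiplied by the total energy. Without the latter, one may add the bivector $\partial_1B\wedge\partial_2B$, built from two commuting vector fields that preserve $K$ and $X$.

## 5. Reduction to four dimensions

The proof of (I) uses only that space is flat, oriented and connected, and that each field vanishes on some ball. It therefore holds for the six-dimensional theory on $\mathbb R^3\times T^2$, although Lorentz symmetry is broken there. The modes constant on the torus include four-dimensional electrodynamics [17], which for the M5-brane is Born–Infeld theory. A reduced theory might still have brackets that do not come from six dimensions. We now exclude these, without assuming duality invariance.

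Let $I_1=\frac12(\mathbf E^2-\mathbf B^2)$ and $I_2=\mathbf E\cdot\mathbf B$. Consider an analytic Lagrangian $I_1+\ell(I_1,I_2)+\cdots$, where the first correction $\ell\ne0$ is homogeneous of degree at least two. The equations have the form (2) for the pair $(\mathbf D,\mathbf B)$, with $K$ as in (1) and $E=\nabla\mathcal H$, where
$$
\mathcal H=\tfrac12(\mathbf D^2+\mathbf B^2)-\ell\big|_{\mathbf E=\mathbf D}+\cdots . \tag{28}
$$
We take $\mathcal H$ analytic on a star-shaped domain $U$ on which (P) holds.

Now $T_\xi$ consists of the pairs of vectors orthogonal to $\xi$, and $\ker K(\xi)$ of the pairs parallel to $\xi$. The matrix $K(\xi)$ is symmetric and obeys (8). So (A), (C) and both criteria for (P) are unchanged. The Born–Infeld Hamiltonian has the form (14) and obeys (P) everywhere. Three other ingredients must be checked.

First, each block of a transverse homogeneous first-order operator with constant coefficients is a multiple of the curl. If the operator is also skew, it is a multiple of $K$. We therefore keep only the skew elements of $\mathcal S$. They include the bracket and are closed under $\partial_\mu$.

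Second, $N_p$ is the plane of null field strengths $p\wedge\varepsilon$ with $\varepsilon\perp p$. It is irreducible over the reals under $SO(2)$, and the boosts used in (23) act on it as scalars. These planes span the irreducible representation of two-forms. The vertex $\Phi$ is the polarization of $-\ell$, so it is Lorentz invariant, with $q\ge2$.

Third, (18) is not available, so we show directly that $\Phi$ is nonzero for some pair $e',e\in N_p$. Choose a field strength $f\ne0$ at which the Hessian of $\ell(I_1,I_2)$ is nonzero. Choose $p$ such that the first variation $\delta I_1$ at $f$ is nonzero on $N_p$.

The Hodge star rotates $N_p$ through a right angle and turns $\delta I_1$ into $\pm\delta I_2$. So $(\delta I_1,\delta I_2)$ maps $N_p$ onto $\mathbb R^2$. Both invariants vanish on $N_p$, and hence
$$
\frac{d^2}{d\epsilon^2}\,\ell(f+\epsilon e)\Big|_{\epsilon=0}=\sum_{i,j=1}^{2}\frac{\partial^2\ell}{\partial I_i\,\partial I_j}\,\delta I_i(e)\,\delta I_j(e), \tag{29}
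$$
which is nonzero for some $e\in N_p$. Expanding $f$ in null fields and using (20) gives (B) for $\Phi$.

The argument from (21) to (25), and its continuation by (A), now applies as it stands. *In Born–Infeld theory, and in every nonlinear electrodynamics of the class above, each conserved causal Poisson bracket is a constant multiple of the canonical bracket (1).*
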